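\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\prob}{\ensuremath{1|B,r_j|\sum w_jU_j}}
\newcommand{\Wone}{\ensuremath{\mathsf{W}[1]}}

\title{A Short Hardness Proof for Single Machine Batch Scheduling\\
with Few Processing Times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the scheduling problem \prob, jobs with release dates and due dates are
grouped into batches on one machine. Each batch needs a setup time, and the
total weight of the tardy jobs is to be minimized. Let $\#p$, $\#w$, $\#d$ and
$\#r$ count the distinct processing times, weights, due dates and release
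dates. Hermelin, Mnich and Omlor (2019) showed that the problem is \Wone-hard
for each of the parameters $\#p+\#r$ and $\#p+\#d$, and that it is in
$\mathsf{XP}$ once $\#w$ is added to either of them.

We give a simpler proof of this theorem. Our reduction from {\sc $k$-Sum} uses
unit jobs with telescoping weights to charge each batch for its load, rounded up
to the next input number. Its analysis needs neither a normal form for schedules
nor an exchange argument. The $\mathsf{XP}$ statements follow from a short
dynamic program whose running time does not depend on $\#w$.
\end{abstract}

\section{Introduction}
\label{sec:introduction}
The subject of this paper is the parameterized complexity of batch scheduling
with few distinct processing times. We recall the problem, review the two earlier
routes to its \Wone-hardness, and then explain how our proof differs from them.

\subsection{Batch scheduling with release dates}
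An instance of \prob{} consists of a \emph{setup time} $\Delta$ and $n$ jobs.
Job $j$ comes with a processing time $p_j$, a weight $w_j$, a release date $r_j$
and a due date $d_j$. All of these are non-negative integers written in binary.
A \emph{schedule} splits the jobs into a sequence of non-empty \emph{batches}.
A batch $B$ occupies the machine for $\Delta+\sum_{j\in B}p_j$ consecutive time
units, and it may start once the previous batch has ended and all jobs of $B$
have been released. A job is \emph{early} if its batch ends by its due date, and
\emph{tardy} otherwise. We seek a schedule of minimum \emph{cost}
$\sum w_jU_j$, the total weight of the tardy jobs.

The version without release dates is due to Hochbaum and Landy~\cite{HL94}. We
write $\#p$, $\#w$, $\#d$ and $\#r$ for the numbers of distinct processing
times, weights, due dates and release dates in an instance.

\subsection{Few distinct processing times}
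The closest earlier work is that of Hermelin, Mnich and Omlor, whose central
result is the following.

\begin{proposition}[{\cite[Theorem~5]{HMO19}}]
\label{prop:HMO}
Problem \prob{} is \Wone-hard for each of the parameters $\#p+\#r$ and
$\#p+\#d$. It is in $\mathsf{XP}$ for each of the parameters $\#p+\#r+\#w$ and
$\#p+\#d+\#w$.
\end{proposition}

They reduce from {\sc $k$-Sum}.\footnote{Our description and numbering refer to
the arXiv version of~\cite{HMO19}.} An input number $x$ is represented by a
bundle of jobs, read off from the base-$n$ digits of $x$, with fractional weights
that reward a complete bundle. Batches holding bundles alternate with batches
holding unit jobs. Since a schedule can mix bundles and shift unit jobs between
batches, recovering a {\sc $k$-Sum} solution takes six lemmas, among them an
exchange argument that brings the schedule into a normal form.

Heeger and Hermelin later established hardness without setup times or release
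dates.

\begin{proposition}[\cite{HH24}]
\label{prop:HH}
Problem $1||\sum w_jU_j$ is \Wone-hard for parameter $\#p$, and for parameter
$\#w$.
\end{proposition}

Together with time reversal, this stronger result gives a second proof of the
hardness in Proposition~\ref{prop:HMO}. That proof is considerably more involved:
it reduces from {\sc Multicolored Clique} through a vertex selection gadget and
two edge counting gadgets. We neither use nor reprove
Proposition~\ref{prop:HH}.

\subsection{Our contributions}
We prove all of Proposition~\ref{prop:HMO}, with $\#w$ removed from its
algorithmic part.

\begin{theorem}
\label{thm:main}
Problem \prob{} is
\begin{itemize}
\item \Wone-hard for parameter $\#p+\#r$, and for parameter $\#p+\#d$;
\item solvable with $n^{O(\#p\cdot\#r)}$, and with $n^{O(\#p\cdot\#d)}$,
  arithmetic operations.
\end{itemize}
\end{theorem}

\noindent\emph{The idea:}
Split a target $t$ into $k$ loads, and round each load up to the next input
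number. The rounded loads add up to at least $t$. So if they add up to at most
$t$, they solve {\sc $k$-Sum}. Tardy jobs can do this rounding for us. Whenever
the load of a batch passes an input number $x_i$, we let one more job become
tardy, and we give that job the weight $x_{i+1}-x_i$. An input number is thus
represented by the due date of a single unit job, and there are no bundles to
keep together.

\medskip
\noindent\emph{Relation to earlier work:}
From~\cite{HMO19} we keep the source problem, the $k$ time windows with a long
setup time, heavy jobs that may run in any window, powers of $n$ as processing
times, and time reversal. The rounding gadget is the new ingredient.
Lemma~\ref{lem:pieces} is the greedy splitting rule of Jones and
Carlsson~\cite{JC19}, with the pieces rounded down to powers of $n$. Our dynamic
program applies the recursion of Hochbaum and Landy~\cite{HL94} to several parts
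of the schedule at once.

Table~\ref{tab:comparison} compares the two reductions from {\sc $k$-Sum}.
Regarding its last row, note that $t$ may be $n^{\Omega(k)}$, so the $(k-1)t$
identical jobs of~\cite{HMO19} must be encoded by their multiplicity. Our
reduction takes polynomial time with every job listed individually.

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
 & Hermelin et al.~\cite{HMO19} & This paper\\
\midrule
Jobs per input number and window & a bundle & one unit job\\
Weights & fractional, then rescaled & integers at most $t$\\
Batches of early jobs & $2k$, of two kinds & $k$, of one kind\\
Converse direction & six lemmas, normal form & one counting argument\\
Number of jobs & more than $(k-1)t$ & at most $kn(2+\log_n t)$\\
\bottomrule
\end{tabular}
\caption{The two reductions, for $n$ input numbers and target $t$.}
\label{tab:comparison}
\end{table}

\section{Few release dates or few due dates}
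\label{sec:proof}
This section contains the proof of Theorem~\ref{thm:main}. Hardness for
$\#p+\#r$ comes first. We then transfer it to $\#p+\#d$, and end with the
algorithms.

An instance of {\sc $k$-Sum} consists of integers $0<x_1<\dots<x_n\le t$, where
$n\ge2$, and a parameter $k\ge1$. A \emph{solution} is a list of indices
$a_1,\dots,a_k\in\{1,\dots,n\}$, repetitions allowed, with
$x_{a_1}+\dots+x_{a_k}=t$. Like~\cite{HMO19}, we start from the known fact that
this problem is hard for numbers with few base-$n$ digits.

\begin{proposition}[cf.\ \cite{ALW14}]
\label{prop:ksum}
Problem {\sc $k$-Sum} is \Wone-hard for parameter $k$, even if $t\le n^{4k^2}$.
\end{proposition}

Abboud, Lewi and Williams~\cite{ALW14} prove this with the sharper bound
$n^{2k}$, but state it for distinct indices. For completeness,
Appendix~\ref{app:ksum} derives the exact form above from {\sc Clique}.

\subsection{The construction}
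Fix an instance of {\sc $k$-Sum}. We first cut $t$ into a few pieces from which
any $k$ loads can be assembled.

\begin{lemma}
\label{lem:pieces}
In polynomial time one can write $t$ as a sum of powers of $n$, called
\emph{pieces}, with each power used fewer than $kn$ times, so that the following
holds. For all non-negative integers $v_1,\dots,v_k$ with sum $t$, the pieces can
be partitioned into $k$ groups with sums $v_1,\dots,v_k$.
\end{lemma}
\begin{proof}
Start with the remainder $R=t$. While $R>0$, cut off from $R$ the largest
$s\in\{1,n,n^2,\dots\}$ with $s\le\lceil R/k\rceil$. When a size $s$ is first
used we have $R<kns$, so it is used fewer than $kn$ times.

Now put the pieces, in the same order, into bins of capacities $v_1,\dots,v_k$.
When it is the turn of a piece that was cut from the remainder $R$, the total
free space is $R$. Some bin therefore has free space at least $\lceil R/k\rceil$,
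and the piece fits there. At the end all bins are full.
\end{proof}

Put $x_{n+1}=t+1$, and define the setup time $\Delta$, the window length $T$ and
the budget $W$ by
\[
  \Delta=kn(t+1),\qquad T=\Delta+n(t+1),\qquad W=t-kx_1 .
\]
Note that $kT=(k+1)\Delta$. For $\ell\in\{1,\dots,k\}$, \emph{window $\ell$} is
the interval $[(\ell-1)T,\ell T]$. There are two kinds of jobs.
\begin{itemize}
\item For each piece $s$ there is a \emph{filler}, with
  \begin{itemize}
  \item processing time $ns$ and weight $t$,
  \item release date $0$ and due date $kT$.
  \end{itemize}
\item For each window $\ell$ and each $i\in\{1,\dots,n\}$ there is a
  \emph{marker} $(\ell,i)$, with
  \begin{itemize}
  \item processing time $1$ and weight $x_{i+1}-x_i$,
  \item release date $(\ell-1)T$ and due date
    $(\ell-1)T+\Delta+n(x_i+1)$, which is at most $\ell T$.
  \end{itemize}
\end{itemize}
The instance has at most $kn(2+\log_nt)$ jobs and is built in polynomial time.
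It has $\#r=k$ and $\#p\le2+\log_nt$. The \emph{load} of a batch is the sum of
the pieces of its fillers. The weights of the markers telescope: for
$1\le a\le n+1$,
\begin{equation}
\label{eq:telescope}
  \text{the markers $(\ell,i)$ with $i<a$ have total weight } x_a-x_1 .
\end{equation}

\subsection{Correctness}

\begin{lemma}
\label{lem:forward}
If the {\sc $k$-Sum} instance has a solution, then some schedule has cost at
most $W$.
\end{lemma}
\begin{proof}
Let $a_1,\dots,a_k$ be a solution. By Lemma~\ref{lem:pieces} we can distribute
the fillers over batches $B_1,\dots,B_k$ so that $B_\ell$ has load $x_{a_\ell}$.
Add the markers $(\ell,i)$ with $i\ge a_\ell$ to $B_\ell$, and start it at time
$(\ell-1)T$. Its length is at most $\Delta+nx_{a_\ell}+n$, so it ends by the due
date of $(\ell,a_\ell)$. Hence it stays within window $\ell$, and all of its jobs
are early. Any remaining markers form a last batch. By~\eqref{eq:telescope} they
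weigh $\sum_\ell(x_{a_\ell}-x_1)=W$.
\end{proof}

\begin{lemma}
\label{lem:backward}
If some schedule has cost at most $W$, then the {\sc $k$-Sum} instance has a
solution.
\end{lemma}
\begin{proof}
Each filler weighs $t>W$, and the markers of a window together weigh
$t+1-x_1>W$. So all fillers are early, and each window $\ell$ has an early
marker. Let $(\ell,a_\ell)$ be the one of smallest index. Its batch $B_\ell$ runs
within window $\ell$, so $B_1,\dots,B_k$ are distinct. No other batch ends by
time $kT=(k+1)\Delta$, since $k+1$ batches take longer than that. Thus
$B_1,\dots,B_k$ contain all fillers, and their loads $v_1,\dots,v_k$ add up
to~$t$.

As $(\ell,a_\ell)$ is early, we have
$\Delta+nv_\ell+1\le\Delta+n(x_{a_\ell}+1)$, and so $v_\ell\le x_{a_\ell}$ by
integrality. The markers $(\ell,i)$ with $i<a_\ell$ are tardy, and so
$\sum_\ell(x_{a_\ell}-x_1)\le W$ by~\eqref{eq:telescope}. Therefore
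\[
  t=\sum_{\ell=1}^k v_\ell\;\le\;\sum_{\ell=1}^k x_{a_\ell}\;\le\;W+kx_1=t ,
\]
and $a_1,\dots,a_k$ is a solution.
\end{proof}

For the instances of Proposition~\ref{prop:ksum} we get
$\#p+\#r\le4k^2+k+2$. Lemmas~\ref{lem:forward} and~\ref{lem:backward} thus give
our first hardness claim.

\begin{corollary}
\label{cor:pr}
Parameterized by $\#p+\#r$, problem \prob{} is \Wone-hard.
\end{corollary}

\subsection{Parameter \texorpdfstring{$\#p+\#d$}{\#p+\#d}}
As observed in~\cite{HMO19}, running time backwards exchanges release dates and
due dates.

\begin{lemma}
\label{lem:reverse}
Let $H$ be the largest release date or due date of an instance. Replacing each
pair $(r_j,d_j)$ by $(H-d_j,H-r_j)$ swaps $\#r$ and $\#d$, and preserves the
optimal cost.
\end{lemma}
\begin{proof}
Tardy jobs can always be postponed to a last batch. Hence a set of jobs can be
made early if and only if it splits into batches with non-overlapping time
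intervals, such that the interval of the batch of each job $j$ lies in
$[r_j,d_j]$. The reflection $\tau\mapsto H-\tau$ turns this condition for one
instance into the same condition for the other.
\end{proof}

\begin{corollary}
\label{cor:pd}
Parameterized by $\#p+\#d$, problem \prob{} is \Wone-hard.
\end{corollary}

\subsection{XP algorithms}
It remains to prove the second item of Theorem~\ref{thm:main}. By
Lemma~\ref{lem:reverse}, the bound in terms of $\#r$ suffices. Here $n$ is again
the number of jobs, and we number the jobs so that $d_1\le\dots\le d_n$.

\begin{lemma}
\label{lem:xp}
An optimal schedule for \prob{} can be found with $n^{O(\#p\cdot\#r)}$ arithmetic
operations.
\end{lemma}
\begin{proof}
Let $L$ be the set of all numbers $b\Delta+\sum_{i=1}^{\#p}c_ip^{(i)}$ with
$b,c_i\in\{0,\dots,n\}$, where the $p^{(i)}$ are the distinct processing times.
Then $|L|\le(n+1)^{\#p+1}$.

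Take an optimal schedule, delete its tardy jobs, and start the batches, in their
given order, as soon as possible. Each starting time is now a release date plus
an element of $L$. Put two batches in the same \emph{block} if the same jobs have
been released by their starting times. This gives $q\le\#r$ blocks, starting at
times $s_1<\dots<s_q$; let $s_{q+1}=\infty$. Block $h$ ends by $s_{h+1}$, and all
its jobs are released by $s_h$, so we may run its batches back to back from
$s_h$.

Suppose that within a block, job $i$ is in an earlier batch than a job $j<i$.
Move $i$ into the batch of $j$, discard its old batch if that is now empty, and
run the block back to back again. No batch ends later than before, so $i$ is
completed by $d_j\le d_i$ and all jobs stay early. As jobs only move to later
batches, after finitely many steps every block handles its jobs in order of
index.

The algorithm tries all $n^{O(\#p\cdot\#r)}$ choices of $s_1,\dots,s_q$. For each
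choice it treats the jobs in the order $1,\dots,n$. A \emph{state} holds a pair
$(C_h,D_h)$ for each block $h$: the time at which its last batch currently ends,
and the time by which that batch must end. Initially
$(C_h,D_h)=(s_h,-\infty)$. There are three kinds of moves for job $j$.
\begin{itemize}
\item[a.] Leave $j$ out, and pay $w_j$.
\item[b.] Add $j$ to the last batch of a block $h$. The pair becomes
  $(C_h+p_j,\,D_h)$.
\item[c.] Open a new batch for $j$ in a block $h$. The pair becomes
  $(C_h+\Delta+p_j,\,\min\{d_j,s_{h+1}\})$.
\end{itemize}
Moves b and c are allowed if $r_j\le s_h$ and the new pair satisfies
$C_h\le D_h$.

The job that opens a batch has the smallest due date in it. So every sequence of
$n$ allowed moves gives a schedule in which all placed jobs are early, the others
being put in a last batch. Conversely, the optimal schedule described above
arises from such a sequence. It thus suffices to compute, for $j=1,\dots,n$, the
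cheapest way of reaching each state after $j$ moves. We always have
$C_h\in s_h+L$, and $D_h$ takes at most $n+1$ values. Hence there are at most
$((n+1)|L|)^q=n^{O(\#p\cdot\#r)}$ states, each with at most $2q+1$ moves per job.
\end{proof}

Corollaries~\ref{cor:pr} and~\ref{cor:pd} and Lemmas~\ref{lem:reverse}
and~\ref{lem:xp} together prove Theorem~\ref{thm:main}.

\section{Discussion and Open Problems}
All jobs of a batch end at the same time, so unit jobs with staggered due dates
can charge a batch a prescribed non-decreasing step function of its load.
Choosing this function to round up to the next input number gave the hardness
theorem of~\cite{HMO19} in a few lines.

Our markers may have $n$ different weights, so the reduction says nothing about
the parameter $\#p+\#r+\#w$. Without setup times, Kaul, Mnich and
Molter~\cite{KMM24} showed that this case is fixed-parameter tractable. We do not
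know whether that remains true for $\Delta>0$. One may also ask whether the
exponent in Lemma~\ref{lem:xp} can be lowered to $O(\#p+\#r)$.

\appendix
\section{Hardness of \texorpdfstring{$k$}{k}-Sum}
\label{app:ksum}
The argument below is the usual digit encoding of a clique, and is not new.

\begin{proof}[Proof of Proposition~\ref{prop:ksum}]
Deciding whether a graph has a clique of size $h$ is \Wone-hard for parameter
$h$~\cite{DF95}. We may assume that $h\ge3$, and that the graph has vertices
$1,\dots,N$, none of them isolated. Put $k=\binom h2$.

We use vectors with a coordinate for each pair $\{a,b\}$ and for each ordered
triple $(a,b,c)$ of distinct elements of $\{1,\dots,h\}$. There are
$k(2h-3)\le2k^2$ coordinates. For all $a<b$ and each ordered pair
$(u_{ab},u_{ba})$ of adjacent vertices, create a vector with entry $1$ at
$\{a,b\}$ and, for every $c\notin\{a,b\}$, with entries
\[
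  u_{ab}\text{ at }(a,b,c),\quad N-u_{ab}\text{ at }(a,c,b),\quad
  u_{ba}\text{ at }(b,a,c),\quad N-u_{ba}\text{ at }(b,c,a).
\]
Its other entries are $0$. The target vector has $1$ at every pair and $N$ at
every triple.

A list of $k$ vectors sums to the target if and only if it contains one vector
for each pair and $u_{ab}+(N-u_{ac})=N$ holds for every triple. The latter says
that $u_{ab}$ depends only on $a$. So such a list exists if and only if the graph
has $h$ pairwise adjacent vertices.

Read the vectors as numbers in base $kN+1$, with the pair coordinates most
significant. Adding $k$ of them produces no carries. The numbers are distinct,
positive and smaller than the target $t$. As no vertex is isolated, there are
$n\ge kN$ of them, and so $t<(n+1)^{2k^2}\le n^{4k^2}$.
\end{proof}

\end{document}
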